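\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimA}{\dim_{\mathrm A}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimL}{\dim_{\mathrm L}}
\newcommand{\dimML}{\dim_{\mathrm{ML}}}
\DeclareMathOperator{\Tan}{Tan}

\title{Short proofs of two theorems on microsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, elementary proofs of both main theorems of Balka, Orgoványi and Rutar on the uniformity and size of microsets.
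First, for each $0<\alpha<d$ we give a formula for a compact set in $\R^d$ of Hausdorff and Assouad dimension $\alpha$, all of whose microsets have modified lower dimension $0$.
Second, we obtain a weak tangent of finite $\beta$-dimensional packing pre-measure for any compact set of lower dimension $\beta$, by magnifying balls in which a finite set has least density.
This needs no cubes, trees or limit measures, and it improves the bound $257^\beta$ to $(2+\eps)^\beta$, where the number $2$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

The fine structure of a compact set can be studied by magnifying it and passing to a limit, an approach which goes back to Furstenberg; see \cite{Fu}.
Let $K\subset\R^d$ be non-empty and compact, and write $B(x,r)$ for closed balls and $B^\circ(x,r)$ for open balls.
A \emph{microset} of $K$ is a Hausdorff limit
\[
    \lim_{j\to\infty}\lambda_j(K-x_j)\cap B(0,1),\qquad x_j\in K,\quad \lambda_j\geq1,
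\]
and it is a \emph{weak tangent} if $\lambda_j\to\infty$.
These two families of sets are denoted by $\mathcal G_K$ and $\Tan(K)$.

The extreme sizes of microsets are described by two dimensions.
Let $N_r(F)$ be the least size of a cover of $F$ by closed $r$-balls with centres in $F$.
The \emph{Assouad dimension} $\dimA K$ is the infimum of those $s>0$ for which there is a $C>0$ with
\[
    N_r(K\cap B(x,R))\leq C(R/r)^s\qquad\text{for all $x\in K$ and $0<r\leq R<1$.}
\]
The \emph{lower dimension} $\dimL K$ is the supremum of those $s>0$ for which there is a $C>0$ with
\begin{equation}\label{e:lower}
    N_r(K\cap B(x,R))\geq C(R/r)^s\qquad\text{for all $x\in K$ and $0<r\leq R<1$,}
\end{equation}
and is $0$ if there is no such $s$.
Both definitions apply to any non-empty bounded set, and the book \cite{Fr} is a general reference.
The following result is background only, and is not used in our proofs.

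\begin{proposition}[\cite{Fu,KOR}]\label{p:furstenberg}
    Every non-empty compact $K\subset\R^d$ has a weak tangent of positive $(\dimA K)$-dimensional Hausdorff measure.
\end{proposition}

One may ask whether a large weak tangent can be chosen to contain a regular set, and whether there is a dual statement for the lower dimension.
Balka, Orgoványi and Rutar \cite{BOR} settled both questions.
The purpose of this note is to give simpler proofs of their two theorems.
The only earlier proofs known to us are those in \cite{BOR}.

\subsection{The two theorems and their proofs}

The \emph{modified lower dimension} of a set $E$ is $\dimML E=\sup\{\dimL F:\varnothing\neq F\subset E\}$.
The first theorem answers a question of Orponen; see also \cite[Question~17.3.1]{Fr}.

\begin{itheorem}[\cite{BOR}]\label{t:A}
    Let $d\in\N$ and $0\leq\alpha<d$.
    Some non-empty compact $K\subset\R^d$ satisfies $\dimH K=\dimA K=\alpha$ and has $\dimML E=0$ for every $E\in\mathcal G_K$.
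    Consequently, no microset of $K$ contains an Ahlfors--David $s$-regular set with $s>0$.
\end{itheorem}

We prove this in Section~\ref{s:A}.
For $\alpha>0$, our example is
\[
    K=\Bigl\{\sum_{n=1}^\infty 2^{-n}\,|n!|_2^{\,d/\alpha-1}\,a_n : a_n\in\{0,1\}^d\Bigr\},
\]
where $|\cdot|_2$ is the $2$-adic absolute value.
We keep the guiding idea of \cite{BOR}, which is that long ranges of scales without branching should recur periodically.
In \cite{BOR}, a set with this property is analysed through dyadic microsets, and its contraction ratio is then tuned using a formula for the Assouad dimension of Moran sets.
Finally it is replaced by a weak tangent from Proposition~\ref{p:furstenberg}, in order to obtain the right Hausdorff dimension.
Here these steps disappear: both dimensions follow from Legendre's formula for $n!$, and microsets are controlled by gaps in the distance set of $K$.

Cantor sets with arbitrarily small contraction ratios were used earlier by Stankewitz, Sugawa and Sumi \cite[Section~4]{SSS}, who excluded uniformly perfect subsets by means of empty annuli.
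Their result concerns the set itself, and we apply the same mechanism to all of its microsets.

The second theorem concerns small microsets.
Fraser, Howroyd, Käenmäki and Yu \cite{FHKY} found a microset whose upper box dimension is $\dimL K$, and asked whether finite Hausdorff measure can be achieved in this dimension \cite[Question~7.3]{FHKY}.
The answer is yes, even for the packing measure $\mathcal P^\beta$ and the packing pre-measure $\mathcal P^\beta_0$.

\begin{itheorem}\label{t:B}
    Let $K\subset\R^d$ be non-empty and compact, let $\beta=\dimL K$, and let $\eta>0$.
    Then some $F\in\Tan(K)$ satisfies
    \[
        \mathcal P^\beta(F)\leq\mathcal P_0^\beta(F)\leq(2+2\eta)^\beta.
    \]
\end{itheorem}

This is proved in \cite{BOR} with the bound $257^\beta$.
That proof encodes $K$ as a tree using the generalized cubes of \cite{KRS}, compares the lower dimensions of the tree and the set, and runs an iterative pigeonhole argument.
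It then passes to a weak-$*$ limit of measures to which a dual Frostman lemma applies.
Our proof, in Section~\ref{s:B}, has a single step before taking the Hausdorff limit.
We let $A$ be the set of centres of a cover which violates \eqref{e:lower}, and choose a ball minimizing $\#(A\cap B^\circ(x,R))/R^s$.
Its sub-balls are at least as dense, and this bounds their packing sums.

The minimization takes the place of Furstenberg's pigeonhole argument (see \cite[Lemma~2.4.4]{BP}) and its duals in \cite{FHKY,BOR}.
Choosing a ball which is extremal for mass divided by a power of the radius is a familiar device, for instance in the two-ends reduction for the Kakeya problem \cite{Tao}.
Passing a content estimate directly to the Hausdorff limit has a precedent in work of Käenmäki and Rutar \cite{KR}, who showed that the weak tangent in Proposition~\ref{p:furstenberg} can be chosen with Hausdorff content at least $1$.

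\section{Microsets without regular subsets}\label{s:A}

This section contains the proof of Theorem~\ref{t:A}.
A single point is an example for $\alpha=0$, so we fix $0<\alpha<d$.

\subsection{Defining the set}

Let $\theta=2^{1-d/\alpha}\in(0,1)$, and let $v(n)$ be the exponent of $2$ in the positive integer $n$.
Put $\ell_n=2^{-n}\theta^{v(n!)}$ for $n\geq0$, so that
\begin{equation}\label{e:ratio}
    \ell_0=1\qquad\text{and}\qquad \frac{\ell_n}{\ell_{n-1}}=\frac{\theta^{v(n)}}{2}\leq\frac12.
\end{equation}
Legendre's formula $v(n!)=\sum_{j\geq1}\lfloor n/2^j\rfloor$ shows that $v(n!)$ is superadditive in $n$, is at most $n$, and is asymptotic to $n$.
Since $(\theta/2)^\alpha=2^{-d}$, this gives
\begin{equation}\label{e:scales}
    \ell_{n+k}\leq\ell_n\ell_k,\qquad \ell_n^\alpha\geq2^{-dn},\qquad \lim_{n\to\infty}\ell_n^{\alpha/n}=2^{-d}.
\end{equation}
Define the compact set
\[
    K=\Bigl\{\sum_{n=1}^\infty\ell_na_n : a_n\in\{0,1\}^d\Bigr\}.
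\]

Prescribing the digits $a_1,\dots,a_n$ defines a subset of $K$, which we call a \emph{cylinder of level $n$}, with \emph{corner} $p=\sum_{j\leq n}\ell_ja_j$.
We need two consequences of \eqref{e:ratio}.
\begin{enumerate}
    \item[(i)] A cylinder of level $n$ with corner $p$ lies in $p+[0,2\ell_{n+1}]^d\subset p+[0,\ell_n]^d$.
    \item[(ii)] The corners of two different cylinders of level $n$ differ by at least $\ell_n$ in some coordinate.
\end{enumerate}
For (ii), if the digits first disagree at position $k$, then some coordinate differs by at least $\ell_k-\sum_{j=k+1}^n\ell_j\geq\ell_n$.

\subsection{Computing the dimensions}

We use the mass distribution principle: if a Borel probability measure $\mu$ on $K$ satisfies $\mu(B(x,R))\leq CR^\alpha$ for all $x\in K$ and $0<R<1$, then $\dimH K\geq\alpha$ (see \cite[Chapter~1]{BP}).

\begin{lemma}\label{l:dim}
    We have $\dimH K=\dimA K=\alpha$.
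\end{lemma}

\begin{proof}
    Let $x\in K$ and $0<r\leq R<1$, and choose $n\geq1$ with $\ell_n\leq R<\ell_{n-1}$.
    By (i), the cylinders of level $n-1$ which meet $B(x,R)$ have their corners in a cube of side $3\ell_{n-1}$.
    By (ii), there are at most $4^d$ of them.
    Hence $B(x,R)$ meets at most $8^d$ cylinders of level $n$.

    Let $\mu$ be the law of $\sum_j\ell_ja_j$ when the digits are independent and uniformly distributed.
    By \eqref{e:scales},
    \[
        \mu(B(x,R))\leq8^d2^{-dn}\leq 8^d\ell_n^\alpha\leq8^dR^\alpha,
    \]
    and so $\dimH K\geq\alpha$.

    Now let $s>\alpha$.
    By \eqref{e:scales}, $C=\sup_{j\geq0}2^{dj}\ell_j^s$ is finite.
    Let $k\geq0$ be least with $\sqrt d\,\ell_k<r/R$, and note that $k\geq1$.
    Cylinders of level $n+k$ have diameter at most $\sqrt d\,\ell_{n+k}\leq\sqrt d\,\ell_n\ell_k\leq r$.
    Therefore
    \[
        N_r(K\cap B(x,R))\leq8^d2^{dk}\leq16^dC\ell_{k-1}^{-s}\leq16^dC\bigl(\sqrt d\,R/r\bigr)^s.
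    \]
    Thus $\dimA K\leq\alpha$, and the lemma follows since $\dimH K\leq\dimA K$.
\end{proof}

\subsection{Finding gaps in every microset}

However much we magnify $K$, a large jump in the sequence $(\ell_n)$ is visible at a scale which is bounded away from $0$.

\begin{lemma}\label{l:gap}
    For each $0<\eps<1$ there is a $c>0$ with the following property.
    For every $\lambda\geq1$ there are $n\geq1$ and $R\in[c,1]$ such that $\lambda\ell_n\leq\eps R$ and $\lambda\ell_{n-1}\geq R$.
\end{lemma}

\begin{proof}
    Choose $m\in\N$ with $\theta^m\leq\eps$, and put $N=2^m$ and $c=\eps\ell_{N-1}$.
    Let $n$ be the least non-negative multiple of $N$ with $\lambda\ell_n\leq\eps$.
    Since $\lambda\ell_0\geq1$, we have $n\geq N$.
    For $0<j<N$ we have $v(n-N+j)=v(j)$, so \eqref{e:ratio} and the minimality of $n$ give
    \[
        \lambda\ell_{n-1}=\lambda\ell_{n-N}\,\ell_{N-1}>c.
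    \]
    Also $\ell_n\leq\eps\ell_{n-1}$, because $v(n)\geq m$.
    Hence $R=\min\{1,\lambda\ell_{n-1}\}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
    By Lemma~\ref{l:dim}, it remains to consider a microset $E=\lim_j\lambda_j(K-x_j)\cap B(0,1)$.
    Let $x,y\in K$ and $n\geq1$.
    According to whether or not $x$ and $y$ lie in a common cylinder of level $n-1$, (i) and (ii) give
    \[
        |x-y|\leq2\sqrt d\,\ell_n\qquad\text{or}\qquad|x-y|\geq\ell_{n-1}-2\ell_n.
    \]
    Fix $0<\eps<1/(4\sqrt d)$, and apply Lemma~\ref{l:gap} to each $\lambda_j$ to obtain $R_j\in[c,1]$.
    Then every distance between points of $\lambda_j(K-x_j)$ is at most $2\sqrt d\,\eps R_j$ or at least $(1-2\eps)R_j$.
    Along a subsequence, $R_j\to R\in[c,1]$.
    So every distance between points of $E$ is at most $r=2\sqrt d\,\eps R$ or at least $(1-2\eps)R>R/2$.

    It follows that whenever $x\in F\subset E$,
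    \[
        N_r(F\cap B(x,R/2))=1,\qquad\text{while}\qquad\frac{R/2}{r}=\frac1{4\sqrt d\,\eps}.
    \]
    As $\eps$ can be arbitrarily small, $\dimL F=0$.
    Thus $\dimML E=0$.
    The last assertion of the theorem follows because Ahlfors--David $s$-regular sets have lower dimension $s$.
\end{proof}

\section{Weak tangents with finite packing pre-measure}\label{s:B}

This section contains the proof of Theorem~\ref{t:B}.
From now on, $K\subset\R^d$ is an arbitrary non-empty compact set.

\subsection{Preliminaries on packings}

For $\delta>0$, a \emph{$\delta$-packing} of $F\subset\R^d$ is a finite family of pairwise disjoint closed balls $B(y_i,r_i)$ with $y_i\in F$ and $0<r_i\leq\delta$.
For $s\geq0$, let $\mathcal P^s_\delta(F)$ be the supremum of $\sum_i(2r_i)^s$ over all $\delta$-packings of $F$.
Allowing countable families would not change this supremum.
The \emph{packing pre-measure} and \emph{packing measure} are
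\[
    \mathcal P^s_0(F)=\inf_{\delta>0}\mathcal P^s_\delta(F)
    \qquad\text{and}\qquad
    \mathcal P^s(F)=\inf\Bigl\{\sum_{i=1}^\infty\mathcal P_0^s(F_i):F\subset\bigcup_{i=1}^\infty F_i\Bigr\}.
\]
In particular, $\mathcal P^s(F)\leq\mathcal P_0^s(F)\leq\mathcal P^s_\delta(F)$ for every $\delta>0$.
The only outside fact that we need is that the non-empty compact subsets of $B(0,1)$ form a compact space in the Hausdorff metric.

\subsection{Choosing a ball of least density}

\begin{lemma}\label{l:ball}
    Let $s>\dimL K$ and $0<\eps<1$.
    Then there are $x\in K$ and $0<R\leq\eps$ such that
    \[
        \sum_ir_i^s\leq R^s
    \]
    for every finite family of pairwise disjoint balls $B(y_i,r_i)\subset B(x,R)$ with $y_i\in K$ and $r_i\geq\eps R$.
\end{lemma}

\begin{proof}
    Since $s>\dimL K$, the inequality \eqref{e:lower} with $C=(\eps^2/2)^s$ fails for some $x_0\in K$ and $0<r_0\leq R_0<1$.
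    Let $A$ be the set of centres of a smallest cover of $K\cap B(x_0,R_0)$ by $r_0$-balls.
    Writing $\delta=2r_0$ and $\rho=\eps R_0$, we have
    \begin{equation}\label{e:few}
        1\leq\#A\leq(\eps\rho/\delta)^s.
    \end{equation}
    In particular $\delta\leq\rho$, so the compact set
    \[
        \Omega=\{(y,r):y\in K,\ r\geq\delta,\ B(y,r)\subset B(x_0,\rho)\}
    \]
    contains $(x_0,\rho)$.
    On $\Omega$, define the density
    \[
        D(y,r)=\frac{\#(A\cap B^\circ(y,r))}{r^s}.
    \]
    The numerator is at least $1$, since $y$ is within distance $r_0<\delta$ of $A$.
    Because we count in open balls, $D$ is lower semicontinuous, so it attains its minimum at some $(x,R)\in\Omega$.
    Then $R\leq\rho\leq\eps$, and by \eqref{e:few},
    \[
        R^{-s}\leq D(x,R)\leq D(x_0,\rho)\leq(\eps/\delta)^s.
    \]
    That is, $\eps R\geq\delta$.
    Hence, for a family of balls as in the statement, every $(y_i,r_i)$ belongs to $\Omega$.
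    Minimality and disjointness now give
    \[
        D(x,R)\sum_ir_i^s\leq\sum_i\#(A\cap B^\circ(y_i,r_i))\leq\#(A\cap B^\circ(x,R))=D(x,R)R^s.
    \]
    Dividing by $D(x,R)>0$ completes the proof.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{t:B}]
    For $n\geq2$, let $B(x_n,R_n)$ be given by Lemma~\ref{l:ball} with $s=\beta+1/n$ and $\eps=1/n$.
    The homothety $f_n(z)=(1+\eta)(z-x_n)/R_n$ maps this ball onto $B(0,1+\eta)$, and its ratio is at least $n$.
    Along a subsequence, to which we restrict $n$, the sets $F_n=f_n(K)\cap B(0,1)$ converge to some $F\in\Tan(K)$.

    Let $\{B(y_i,r_i)\}_{i=1}^k$ be an $\eta$-packing of $F$, and choose $y_{i,n}\in F_n$ with $y_{i,n}\to y_i$.
    The balls $B(y_{i,n},r_i)$ lie in $B(0,1+\eta)$.
    For large $n$ their radii are at least $(1+\eta)/n$, and they are pairwise disjoint because $|y_i-y_j|>r_i+r_j$ for $i\neq j$.
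    Lemma~\ref{l:ball} therefore applies to their preimages under $f_n$, and yields
    \[
        \sum_{i=1}^kr_i^{\beta+1/n}\leq(1+\eta)^{\beta+1/n}.
    \]
    Letting $n\to\infty$, we obtain $\sum_i(2r_i)^\beta\leq(2+2\eta)^\beta$.
    Hence
    \[
        \mathcal P^\beta(F)\leq\mathcal P_0^\beta(F)\leq\mathcal P_\eta^\beta(F)\leq(2+2\eta)^\beta.\qedhere
    \]
\end{proof}

\begin{remark}
    No bound of the form $b^\beta$ with $b<2$ holds for all compact sets.
    Indeed, a circle in $\R^2$ has lower dimension $1$, and each of its weak tangents $F$ is a diameter of $B(0,1)$, so that $\mathcal P^1(F)=2$.
    We make no claim about the endpoint $b=2$.
\end{remark}

\end{document}
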